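# A Short Proof of the Classification of Hopf Algebras with Triangular Decomposition over a Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Laugwitz's classification of indecomposable Hopf algebras $T(V)\otimes\Bbbk G\otimes T(V^*)$ of weakly separable type. The constraints are read off from the coproduct of one commutator, and neither separability nor indecomposability is needed for this. The parameters are the $G$-invariant bilinear forms on $V^*\times V$. When $G$ acts diagonally on the generators, we obtain the published theorem in full. When $G$ is allowed to permute them, the published vanishing conditions are false. We give a counterexample and prove the correct conditions.

## 1 Introduction

### 1.1 Which Commutators Can Occur?

In a quantized enveloping algebra, the commutator of a positive and a negative generator is a multiple of a difference of two grouplike elements. Laugwitz showed that a triangular decomposition forces this shape.

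His main theorem [Lau, Section 4.2] concerns an indecomposable Hopf algebra $A=T(V)\otimes\Bbbk G\otimes T(V^*)$ of weakly separable type (see Section 3.1). The bases $v_j$ of $V$ and $f_i$ of $V^*$ are normalized so that
$$\Delta(v_j)=v_j\otimes k_j+1\otimes v_j,\qquad \Delta(f_i)=f_i\otimes1+l_i\otimes f_i,$$
where the $k_j$ and $l_i$ generate $G$. The scalar functions describing the action of $G$ on $v_j$ and $f_i$ are denoted by $\lambda_j$ and $\mu_i$, and are numbered so that $\mu_i=\lambda_i$. The theorem makes four assertions:

- **(a)** $[f_i,v_j]=\gamma_{ij}(k_j-l_i)$ for some scalars $\gamma_{ij}$.
- **(b)** If $\lambda_i\neq\lambda_j$, then $\gamma_{ij}=0$ and $\langle f_i,v_j\rangle=0$.
- **(c)** If $k_j$ or $l_i$ is not central, then $\gamma_{ij}=0$.
- **(d)** All scalars subject to (b) and (c) define a pointed Hopf algebra of this form.

The statement needs a qualification. In [Lau] the $\lambda_j$ are called characters, and the proof of (b) and (c) treats $g\triangleright v_j$ as a multiple of $v_j$. Weak separability, however, only implies that $G$ *permutes* the lines $\Bbbk v_j$ and the lines $\Bbbk f_i$. If $G$ preserves each line, all four assertions are true. **If it may move them, (b) and (c) are false.**

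### 1.2 Results of This Paper

We prove (a)–(d) in the first case. In the second case we prove (a), and replace (b)–(d) by a necessary and sufficient condition. Both follow from Theorem 1, which holds for every group and every field.

The argument in [Lau] passes through quasi-Yetter–Drinfeld modules, five compatibility equations, a base change between two homogeneous bases, and a description of all skew-primitive elements of $A$. We use none of these. After normalizing the generators (Lemma 1), we expand $\Delta[f,v]$. Its component of bidegree $(1,-1)$ gives the constraint on the actions, and its component of bidegree $(0,0)$ gives (a). The same expansion and an explicit module (Lemma 2) give the converse.

The hypotheses enter as follows:

- Sections 3 and 4.1 treat arbitrary bialgebras with a free triangular decomposition over a group.
- Section 4.2 adds weak separability and indecomposability.
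- Section 5 gives the counterexample, over $\mathbb C$.

### 1.3 Notation and Conventions

Throughout, $\Bbbk$ is a field, $G$ is a group, $H=\Bbbk G$, and $V$ is a finite-dimensional $G$-module. We write ${}^gx$ for the left action on $V$ and on $V^*$. In the notation of [Lau], ${}^gv=g\triangleright v$ and ${}^gf=f\triangleleft g^{-1}$. A *Yetter–Drinfeld (YD) grading* of a $G$-module $W$ is a decomposition $W=\bigoplus_{x\in G}W_x$ with ${}^gW_x=W_{gxg^{-1}}$.

## 2 Background

### 2.1 Pointed and Indecomposable Coalgebras

The proofs use only two outside results, both general facts about coalgebras.

- **(F1)** If $C=\bigcup_{m\ge 0} C_m$ is an increasing filtration with $\Delta(C_m)\subseteq\sum_rC_r\otimes C_{m-r}$, then $C_0$ contains every simple subcoalgebra [Mon1, Lemma 5.3.4].
- **(F2)** In a pointed coalgebra $C$, call grouplikes $g,h$ *linked* if $\Delta(x)=x\otimes g+h\otimes x$ for some $x$ outside the span of the grouplikes. The resulting undirected graph is connected if and only if $C$ is not a direct sum of two non-zero subcoalgebras [Mon2]. In this case $C$ is called *indecomposable*.

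### 2.2 Earlier Work on Linking Relations

Relations of type (a) are, up to a change of generators, the linking relations of Andruskiewitsch and Schneider [AS]. The coproduct formula behind them is well known; see [Mas1, Lemma 2.1] and [Mas2, (2.2)]. Our identity (6) is that formula in the present conventions.

The existence half of Theorem 1 is, after a change of generators, a case of Masuoka's construction [Mas2, Section 3], which uses the Diamond Lemma and Hopf–Galois theory. A related construction over quasitriangular Hopf algebras is in [Vay, Section 4]. Lemma 2 is the group case of one direction of Bazlov and Berenstein's criterion [BB, Theorem 3.3]. We reprove it by the classical device of constructing the regular representation by hand. The substitution in Lemma 1 is the one used in [Lau].

The contribution of this paper is the direct route to the classification, the removal of the separability hypothesis, and the correction of (b) and (c). We are not aware of another proof of the classification, or of an earlier correction.

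## 3 Bialgebras with Triangular Decomposition

### 3.1 Definitions

Put $F=T(V\oplus V^*)\rtimes H$. For a bilinear map $\beta\colon V^*\times V\to H$, let $A_\beta$ be the quotient of $F$ by the relations $[f,v]=\beta(f,v)$. It is graded, with $V$, $H$, $V^*$ in degrees $1,0,-1$. Reordering words shows that the multiplication map
$$T(V)\otimes H\otimes T(V^*)\longrightarrow A_\beta$$
is surjective. We call $A_\beta$ *triangular* if this map is bijective.

**Definition 1.** A *bialgebra with triangular decomposition* is a triangular algebra $A=A_\beta$ with a bialgebra structure in which the elements of $G$ are grouplike, $\varepsilon$ vanishes on $V$ and $V^*$, and
$$\Delta(V)\subseteq V\otimes H+H\otimes V,\qquad \Delta(V^*)\subseteq V^*\otimes H+H\otimes V^*.$$

This is the free case of the setting of [Lau, Section 3.1], where these inclusions are used to define left and right degrees.

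Write $\Delta|_V=\delta_r+\delta_l$, with values in $V\otimes H$ and $H\otimes V$ respectively. The counit axiom and the three components of coassociativity say that $\delta_r$ and $\delta_l$ are commuting coactions of $H$. Commuting coactions of a group algebra form a bigrading, so
$$V=\bigoplus_{h,g\in G}V_{h,g},\qquad V_{h,g}=\{v\in V:\Delta(v)=v\otimes g+h\otimes v\}.$$
Conjugation by $x\in G$ is a coalgebra automorphism. It therefore maps $V_{h,g}$ onto $V_{xhx^{-1},\,xgx^{-1}}$. The same statements hold for $V^*$.

**Definition 2.** $A$ is of *weakly separable type* if each of the four gradings (left and right, on $V$ and on $V^*$) has components of dimension at most one.

In this case $G$ permutes the lines spanned by a bihomogeneous basis of $V$, and likewise for $V^*$.

### 3.2 Normalizing the Generators

**Lemma 1.** *Let $A$ be a bialgebra with triangular decomposition. The embeddings of the $G$-modules $V$ and $V^*$ in $A$ can be changed so that Definition 1 still holds and, for suitable YD gradings,*
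$$\Delta(v)=v\otimes k+1\otimes v\quad(v\in V_k),\qquad \Delta(f)=f\otimes1+l\otimes f\quad(f\in V^*_l).\tag{1}$$

*Proof.* For $v\in V_{h,g}$ and $f\in V^*_{b,a}$, put $v'=vh^{-1}$ and $f'=a^{-1}f$. These maps extend linearly. They are $G$-equivariant because conjugation acts on the degrees. The new elements satisfy (1) with $k=gh^{-1}$ and $l=a^{-1}b$.

Take $v,f\ne0$. Since $\Delta[f,v]\in H\otimes H$, its component of bidegree $(-1,1)$ vanishes:
$$fh\otimes av=hf\otimes va.$$
Hence ${}^hf=pf$ and ${}^av=pv$ for some $p\in\Bbbk^\times$. As $a$ preserves the line $\Bbbk v\subseteq V_{h,g}$, it commutes with $h$. These three relations give
$$vh^{-1}a^{-1}f=(va^{-1})(h^{-1}f)=(p\,a^{-1}v)(p^{-1}fh^{-1})=a^{-1}vfh^{-1},$$
and therefore
$$[a^{-1}f,\,vh^{-1}]=a^{-1}[f,v]\,h^{-1}\in H.\tag{2}$$

It remains to check triangularity. The subalgebras $T(V)H$ and $HT(V^*)$ are the tensor algebras over $H$ of the bimodules $VH$ and $HV^*$, and $A$ is their tensor product over $H$. The elements $v'$ and $f'$, taken over bihomogeneous bases, are again $H$-bases of these bimodules, and their spans are stable under conjugation. So multiplication is bijective for the new generators too. ∎

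The lemma changes neither the $G$-modules nor their pairing. Bihomogeneous bases remain homogeneous.

### 3.3 A Triangularity Criterion

**Lemma 2.** *If $\beta({}^gf,{}^gv)=g\beta(f,v)g^{-1}$ for all $g,f,v$, then $A_\beta$ is triangular.*

*Proof.* On $M=T(V)\otimes H\otimes T(V^*)$, let $v\in V$ and $g\in G$ act by
$$v(u\otimes h\otimes w)=vu\otimes h\otimes w,\qquad g(u\otimes h\otimes w)={}^gu\otimes gh\otimes w.$$
For $f\in V^*$, define an operator $D_f$ by induction on the length of the first tensor factor:
$$D_f(1\otimes h\otimes w)=1\otimes h\otimes({}^{h^{-1}}\!f)\,w,\qquad D_f(vm)=vD_f(m)+\beta(f,v)m,\tag{3}$$
where $h\in G$ and $m\in M$.

By equivariance of $\beta$, the operator $gD_fg^{-1}$ satisfies the two rules (3) for ${}^gf$. It thus equals $D_{{}^gf}$. The second rule is the commutator relation, so $M$ is an $A_\beta$-module. The element $uhw$ sends $1\otimes1\otimes1$ to $u\otimes h\otimes w$. Hence the multiplication map is injective. ∎

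## 4 Classification over a Group

### 4.1 The General Case

By Lemma 1 it suffices to consider coproducts of the form (1). Fix YD gradings of $V$ and $V^*$. Choose homogeneous bases $v_j$, of degree $k_j$, and $f_i$, of degree $l_i$. They need not be dual bases.

Since the gradings are YD, the formulas (1) respect the relations of $F$. They make $F$ a Hopf algebra, with $G$ grouplike and $\varepsilon(v)=\varepsilon(f)=0$. The antipode is given by $S(v)=-vk^{-1}$ and $S(f)=-l^{-1}f$. Its inverse sends $v$ to $-k^{-1}v$ and $f$ to $-fl^{-1}$.

**Theorem 1.** *The algebra $A_\beta$ is a bialgebra with triangular decomposition and coproduct (1) if and only if both of the following hold.*

1. *There are scalars $p_{ij}\in\Bbbk^\times$ such that*
$${}^{l_i}v_j=p_{ij}v_j,\qquad {}^{k_j}f_i=p_{ij}f_i.\tag{4}$$
2. *There is a $G$-invariant bilinear form $\gamma\colon V^*\times V\to\Bbbk$ such that, with $\gamma_{ij}=\gamma(f_i,v_j)$,*
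$$\beta(f_i,v_j)=\gamma_{ij}(k_j-l_i).\tag{5}$$

*In this case $A_\beta$ is a pointed Hopf algebra with bijective antipode and group of grouplikes $G$. It is indecomposable if and only if the $k_j$ and $l_i$ generate $G$.*

*Proof.* For a pair of indices, abbreviate $v=v_j$, $k=k_j$, $f=f_i$ and $l=l_i$. Multiplying out (1) in $F\otimes F$ gives
$$\Delta[f,v]=[f,v]\otimes k+l\otimes[f,v]+\bigl(lv\otimes fk-vl\otimes kf\bigr).\tag{6}$$

*Necessity.* In $A_\beta$ the element $c=[f,v]$ lies in $H$. The last bracket in (6) has bidegree $(1,-1)$, and all other terms have bidegree $(0,0)$. So the bracket vanishes, which is (4). What remains is
$$\Delta(c)=c\otimes k+l\otimes c.$$
Let $\gamma_{ij}$ be the coefficient of $k$ in $c$. Taking the coefficient of $k$ in the second tensor factor gives $\gamma_{ij}k=c+\gamma_{ij}l$, which is (5).

The resulting form has a basis-free description: for any $v\in V_k$ and $f\in V^*$, the scalar $\gamma(f,v)$ is the coefficient of $k$ in $[f,v]$. Conjugating by $g$ shows that $\gamma({}^gf,{}^gv)=\gamma(f,v)$.

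*Sufficiency.* By (5), $\beta(f,v)=\gamma(f,v)(k-l)$ for all $v\in V_k$ and $f\in V^*_l$. Invariance of $\gamma$ thus makes $\beta$ equivariant, and $A_\beta$ is triangular by Lemma 2.

By (4), the bracket in (6) vanishes in $F\otimes F$. Hence each defining relator $r=[f,v]-\gamma_{ij}(k-l)$ satisfies
$$\Delta(r)=r\otimes k+l\otimes r,\qquad\varepsilon(r)=0.$$
It follows that $S(r)=-l^{-1}rk^{-1}$ and $S^{-1}(r)=-k^{-1}rl^{-1}$. So the relators generate a Hopf ideal stable under $S^{-1}$, and $A_\beta$ is a Hopf algebra with bijective antipode. The antipode preserves the grading and the subalgebras $T(V)H$ and $HT(V^*)$.

*Pointedness.* Filter $A_\beta$ by the number of factors from $V\oplus V^*$. By (1) this is a coalgebra filtration with lowest term $H$, so (F1) applies.

*Indecomposability.* Let $N$ be the subgroup generated by the $k_j$ and $l_i$. By (5), the subalgebra generated by $V$, $N$ and $V^*$ is $B=T(V)\,\Bbbk N\,T(V^*)$. By (1), it is a subcoalgebra. Triangularity gives a direct sum of subcoalgebras
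$$A_\beta=\bigoplus_{gN\in G/N}gB,$$
so indecomposability forces $N=G$. Conversely, $gv_j$ links $g$ to $gk_j$, and $gf_i$ links $g$ to $gl_i$. If $N=G$, the graph in (F2) is therefore connected. ∎

**Remark 1.** If $k_j=l_i$, the entry $\gamma_{ij}$ has no effect on (5), and the form constructed in the proof has $\gamma_{ij}=0$. With this convention $\gamma$ is unique.

### 4.2 The Weakly Separable Case

A *monomial datum* consists of YD gradings and homogeneous bases as above, with three properties:

- $G$ permutes the lines $\Bbbk v_j$ and the lines $\Bbbk f_i$;
- condition (4) holds;
- the $k_j$ and $l_i$ generate $G$.

The datum is *diagonal* if $G$ preserves each of these lines. As in [Lau], let $\lambda_j(g)$ and $\mu_i(g)$ be the scalars by which $g\triangleright v_j$ and $f_i\triangleleft g$ differ from basis vectors. Condition (4) then says that $l_i$ preserves $\Bbbk v_j$, that $k_j$ preserves $\Bbbk f_i$, and that
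$$\mu_i(k_j)=\lambda_j(l_i)^{-1}.$$
In particular, $k_j$ and $l_i$ commute. These are the constraints that precede the main theorem in [Lau].

**Theorem 2.** *Every indecomposable Hopf algebra of weakly separable type is given by a monomial datum and relations*
$$[f_i,v_j]=\gamma_{ij}(k_j-l_i)$$
*with $\gamma$ invariant. Conversely, every monomial datum and every invariant $\gamma$ define an indecomposable pointed Hopf algebra with triangular decomposition. The invariant matrices $(\gamma_{ij})$ are described as follows.*

1. *On each $G$-orbit of pairs $(i,j)$, one entry $\gamma_{ij}$ determines the others. This entry is arbitrary if $\lambda_j=\mu_i$ on the stabilizer of $(i,j)$, and is zero otherwise. Different orbits are independent.*
2. *If the datum is diagonal, then $G$ is abelian and the $f_i$ can be renumbered so that $\mu_i=\lambda_i$. Then $\gamma$ is invariant if and only if $\gamma_{ij}=0$ whenever $\lambda_i\ne\lambda_j$. For such pairs also $\langle f_i,v_j\rangle=0$.*
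3. *Suppose that the $k_j$ are pairwise distinct and the $l_i$ are pairwise distinct. Then every matrix supported on pairs with $k_j,l_i$ central and $\lambda_j=\mu_i$ is invariant.*

*Proof.* The first two statements follow from Lemma 1 and Theorem 1.

For part 1, note that $G$ permutes the lines $\Bbbk(f_i\otimes v_j)$. The stabilizer of such a line acts on it by the character $\lambda_j\mu_i^{-1}$. The rule $\gamma({}^gf_i,{}^gv_j)=\gamma_{ij}$ determines $\gamma$ on the orbit. It is consistent exactly when this character is trivial or $\gamma_{ij}=0$.

For part 2, an element preserving $\Bbbk v_j$ commutes with $k_j$, and similarly for $l_i$. So the generators of $G$ are central. All orbits are single pairs, and part 1 says that a form is invariant exactly when it vanishes on the pairs with $\mu_i\neq\lambda_j$. This applies in particular to the evaluation pairing. Since $\det\langle f_i,v_j\rangle\ne0$, we can renumber the $f_i$ so that $\langle f_i,v_i\rangle\ne0$ for all $i$. Then $\mu_i=\lambda_i$.

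For part 3, distinctness of the degrees implies that $G$ fixes every pair $(i,j)$ with $k_j$ and $l_i$ central. Now apply part 1. ∎

Thus (a) always holds. Part 2 gives (b), (c) and (d) in the diagonal case, where (c) is vacuous. Part 3 gives (d) for non-diagonal data with distinct degrees, and part 1 decides every remaining case.

**Remark 2.** Suppose the datum comes from an algebra of weakly separable type. The relations used to derive (2) involve only the group and its actions, not $\gamma$. So the substitution of Lemma 1 can be undone for every invariant $\gamma$, and all the resulting Hopf algebras are again of weakly separable type.

**Remark 3.** Such a datum is diagonal if $G$ is abelian, because $G$ then preserves every bihomogeneous component. It is also diagonal if the two bases are dual. Indeed, by (4) each generator of $G$ acts diagonally in one of the two bases, and hence in both.

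## 5 A Non-Abelian Example

We now show that (b) and (c) can fail for non-diagonal data.

**The datum.** Let $\Bbbk=\mathbb C$, and let $K$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_3$. It is generated by two elements $x,y$ whose commutator $z$ is central of order 3. The conjugacy classes of $x$ and $y$ are $C=x\langle z\rangle$ and $C'=y\langle z\rangle$.

Let $V$ have basis $v_u$ for $u\in C\cup C'$, with ${}^gv_u=v_{gug^{-1}}$ for $g\in K$. Since $z$ acts trivially, $K$ acts through a finite abelian group. So the duals of the two three-dimensional summands of $V$ have bases of $K$-eigenvectors. Together these form a basis $f_1,\dots,f_6$ of $V^*$, with ${}^gf_i=\chi_i(g)f_i$ for characters $\chi_i$ of $K$.

Put $G=K\times\mathbb Z^6$, and let $l_1,\dots,l_6$ be a basis of $\mathbb Z^6$. Define
$${}^{l_i}v_u=\chi_i(u)v_u.$$
As $\chi_i$ is constant on conjugacy classes, $l_i$ is a scalar on each summand. Hence $V$ is a $G$-module, and each $f_i$ is a $G$-eigenvector.

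Give $v_u$ the degree $u$ and $f_i$ the degree $l_i$. These are YD gradings, condition (4) holds with $p_{iu}=\chi_i(u)$, and the degrees generate $G$. The evaluation pairing is invariant. By Theorem 1, the relations
$$[f_i,v_u]=\langle f_i,v_u\rangle\,(u-l_i)$$
define an indecomposable pointed Hopf algebra $A$ with triangular decomposition.

**Weak separability.** The degrees $u$ are pairwise distinct, as are the $l_i$. To meet Definition 2 literally, pass to the generators $\tilde v_u=v_uu$ and $\tilde f_i=l_if_i$. Identity (2), with $a=l_i^{-1}$ and $h=u^{-1}$, gives
$$[\tilde f_i,\tilde v_u]=l_i[f_i,v_u]u\in H.$$
As in Lemma 1, these generators again give a triangular decomposition. Their coproducts are
$$\Delta(\tilde v_u)=\tilde v_u\otimes u^2+u\otimes\tilde v_u,\qquad \Delta(\tilde f_i)=\tilde f_i\otimes l_i+l_i^2\otimes\tilde f_i.$$
Squaring is injective on $K$, which has odd order, and on $\mathbb Z^6$. So this decomposition is of weakly separable type. Normalizing it returns $v_u$ and $f_i$.

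**Failure of (c).** No $u\in C\cup C'$ is central. Yet for every $u$ there is an $i$ with $\gamma_{iu}=\langle f_i,v_u\rangle\neq0$, and $u\neq l_i$.

**Failure of (b).** An eigenvector $f_i$ belonging to $C$ is non-zero on all three $v_u$ with $u\in C$, because $K$ permutes them transitively. Replace $v_x$ by $2v_x$. Then $\lambda_x(y)=2$, while $\lambda_{xz}(y)\in\{1,\tfrac12\}$. Thus $f_i$ pairs non-trivially with two basis vectors whose functions $\lambda$ differ. This contradicts (b) for any numbering.
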